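\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
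\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Monoidal Bousfield Localizations of Chain Complexes Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable, rational, stable symmetric monoidal homotopy theory embeds in a monoidal Bousfield localization of the category of chain complexes over one fixed ring, the polynomial ring $\Q[x_1,x_2,\dots]$. The embedding is symmetric monoidal, colimit-preserving, faithful and conservative, and it satisfies descent. No dualizability or compact generation is assumed. Sheaves on the Hilbert cube are universal in the same sense.

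Over an arbitrary ground ring $k$, we prove the same result with a suitable ordinary commutative $k$-algebra in place of the polynomial ring, and we show that polynomial rings do not suffice in characteristic $p$. As an application, every $E_\infty$-algebra over $k$ maps split injectively to a homology localization of an ordinary commutative ring. Thus the theorem that monoidal localizations preserve $E_\infty$-structure cannot be improved, even for chain complexes.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about a monoidal model category are what its monoidal Bousfield localizations look like, and how much algebraic structure they preserve. White \cite{white} characterized these localizations and, extending \cite{CGMV}, proved that they preserve algebras over $\Sigma$-cofibrant operads. In particular, the localization of a commutative monoid is an $E_\infty$-algebra. An example of Hill shows that in equivariant spectra it need not be a commutative monoid \cite{hill-hopkins, white}. In this paper we take up both questions for the category $\Ch(R)$ of unbounded chain complexes over an ordinary commutative ring.

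When $R$ is noetherian, Neeman \cite{neeman} showed that the localizations of the derived category $D(R)$ correspond to the subsets of $\operatorname{Spec} R$. Beyond that case, a series of examples shows that particular features of this picture break down. Keller \cite{keller} disproved the telescope conjecture. Dwyer and Palmieri \cite{DP} found tensor-nilpotent objects and a very large Bousfield lattice. Stevenson \cite{stevenson} found localizing subcategories that are not Bousfield classes, and Barthel and Heard \cite{BH} found non-spatial frames of smashing ideals. For a polynomial ring in infinitely many variables, Balchin, G\'omez and Stevenson \cite{BGS} recently proved that the residue fields do not generate. We will show that, rationally, the localizations of this last category contain all countable stable monoidal homotopy theories.

By a \emph{tensor category} we mean a presentably symmetric monoidal stable $\infty$-category. These are the homotopy theories of stable, combinatorial, symmetric monoidal model categories \cite{NS}. A \emph{split embedding} is a colimit-preserving symmetric monoidal functor $\C\to\D$ for which there is a colimit-preserving $\C$-linear functor $\omega:\D\to\C$ with $\one$ a retract of $\omega(\one)$. A split embedding is conservative, it is split injective on mapping spectra, it is injective on localizing ideals, and $\C$ can be recovered from $\D$ by descent. We review this in Section \ref{sec:prelim}, where we also define countability. Examples of countable rational tensor categories are rational $G$-spectra for a compact Lie group $G$, derived categories of varieties over $\Q$, and modules over a rational commutative dga with countable homology.

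\begin{main}\label{main:poly}
Every rational tensor category $\C$ admits a split embedding into a monoidal Bousfield localization of $D(\Q[x_i: i\in I])$, for some set $I$. If $\C$ is countable, then the ring can be taken to be $\Q[x_1,x_2,\dots]$.
\end{main}

Theorem \ref{main:poly} is proved in Section \ref{sec:poly}. The only property of $D(\Q[x])$ that we use is that it has a smashing localization which does not split off. The same theorem therefore holds for sheaves of rational complexes on the Hilbert cube. In Section \ref{sec:integral} we turn to other ground rings, and we prove the following two results.

\begin{main}\label{main:ring}
Let $k$ be a commutative ring. Every $k$-linear tensor category admits a $k$-linear split embedding into a monoidal Bousfield localization of $D(R)$, for some ordinary commutative $k$-algebra $R$.
\end{main}

\begin{main}\label{main:sharp}
For every prime $p$, there is a finite commutative $\F_p$-algebra $B$ such that $D(B)$ has no $\F_p$-linear split embedding into a localization of $D(\F_p[x_i:i\in I])$, for any set $I$.
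\end{main}

In Section \ref{sec:applications} we return to the preservation question. Write $L_T$ for localization with respect to the homology theory $H_*(T\otimes_R^{\mathbb L}-)$.

\begin{main}\label{main:algebras}
For every $E_\infty$-algebra $B$ over a commutative ring $k$, there are an ordinary commutative $k$-algebra $R$, a complex $T$ of $R$-modules, and a map of $E_\infty$-$k$-algebras $B\to L_TR$ with a $B$-linear retraction. If $k=\Q$ and $\pi_*B$ is countable, then one can take $R=\Q[x_1,x_2,\dots]$.
\end{main}

So the strict commutativity of $R$ imposes no relation on the power operations of $L_TR$ beyond those valid in every $E_\infty$-algebra. We also find that $\Q[x_1,x_2,\dots]$ has a nonzero $2$-periodic homology localization.

Theorems \ref{main:poly} and \ref{main:ring} belong to the tradition of the Gabriel--Popescu theorem and its homotopical versions, due to Dugger \cite{dugger}, Porta \cite{porta}, and Nikolaus and Sagave \cite{NS}. Those theorems present a category as a localization of presheaves on a small category extracted from it. Here the small category is replaced by a commutative ring concentrated in degree zero, and in the countable rational case this ring does not depend on $\C$.

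The proofs have two steps. In Section \ref{sec:affine} we reduce to modules over a commutative ring spectrum. In Section \ref{sec:general} we make a commutative algebra $A$ equivalent to the unit. To do so we adjoin, for each element $a$ of $A$, a square-zero class $t$ such that $ta$ comes from the unit, and we localize at the colimit of multiplication by all these classes. Colimits along infinitely many square-zero elements appear in \cite{DP}. The construction is also reminiscent of Lurie's non-hypercomplete sheaf on the Hilbert cube \cite[Section 6.5.4]{HTT}.

\section{Preliminaries}\label{sec:prelim}

We use the language of \cite{HTT, HA}. All tensor products are derived, and $\map$ denotes the mapping spectrum. A \emph{tensor functor} is a colimit-preserving symmetric monoidal functor between tensor categories. A tensor category is \emph{$k$-linear} if it is equipped with a tensor functor from $D(k)$, and \emph{rational} if it is $\Q$-linear. Linear functors between module categories are always assumed to preserve colimits. We write $A\ltimes N$ for the trivial square-zero extension of a commutative algebra $A$ by a module $N$.

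A \emph{localization} is a tensor functor with a fully faithful right adjoint. Equivalently, it is the quotient by a localizing ideal generated by a set of objects. By the universal property of the quotient, localizations are closed under composition, base change, and colimits of arrows. Every localization of $D(R)$ is presented by the left Bousfield localization of the projective model structure on $\Ch(R)$ at a set of maps $0\to N$. The kernel is an ideal, so this is a monoidal Bousfield localization by \cite[Theorem 2]{white}.

We call a tensor category \emph{compactly generated} if it is generated by its compact objects, and these contain $\one$ and are closed under $\otimes$. A tensor functor is \emph{compact} if it preserves compact objects. Compactly generated tensor categories and compact functors are closed under colimits of tensor categories. In a filtered colimit of this kind, every compact object comes from some stage, and mapping spectra out of compact objects are the colimits of those at the stages. Every $k$-linear tensor category $\C$ is a localization of a compactly generated one, namely $\Ind(\C^\kappa)$ for suitable $\kappa$.

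\begin{defn}
A tensor category is \emph{countable} if it is a localization of a compactly generated tensor category whose compact objects have an essentially countable homotopy category.
\end{defn}

The condition on compact objects is preserved by countable colimits along compact functors. For pushouts this follows from the bar construction.

\begin{convention}
In a chain of tensor functors, we use the same symbol for an object or a map and for its images at later stages.
\end{convention}

\subsection{Split embeddings}

\begin{defn}
A \emph{splitting} of a tensor functor $\iota:\C\to\D$ is a $\C$-linear functor $\omega:\D\to\C$ together with a split monomorphism $\eta:\one\to\omega(\one)$. If a splitting exists, $\iota$ is a \emph{split embedding}. We write $\C\preceq\G$ if $\C$ has a split embedding into a localization of $\G$.
\end{defn}

\begin{proposition}\label{prop:split}
Let $\iota:\C\to\D$ be a split embedding.
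\begin{enumerate}
\item The map $\map(X,Y)\to\map(\iota X,\iota Y)$ has a natural retraction. In particular $\iota$ is conservative, and $\End(\one_\C)\to\End(\one_\D)$ has an $\End(\one_\C)$-linear retraction.
\item Every localizing ideal $\cN\subset\C$ is the preimage of the localizing ideal generated by $\iota\cN$.
\item The functor $\C\to\Tot(\D^{\otimes_\C(\bullet+1)})$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
By linearity, $\omega\iota\simeq\omega(\one)\otimes-$. This has the identity functor as a retract, which gives (1). For (2), the objects $Z$ with $\omega(Y\otimes Z)\in\cN$ for all $Y\in\D$ form a localizing ideal containing $\iota\cN$. If it contains $\iota X$, then $\cN$ contains $\omega\iota X$, and hence $X$.

For (3), let $\Phi(\mathcal M)=\Tot(\mathcal M\otimes_\C\D^{\otimes_\C(\bullet+1)})$ for a $\C$-module $\mathcal M$. The functor $\D\to\Phi(\D)$ is an equivalence, because the cosimplicial object is split. The maps $\iota$ and $\omega$ exhibit the effect of $\C\to\Phi(\C)$ on mapping spectra as a retract of the effect of $\D\to\Phi(\D)$. So $\C\to\Phi(\C)$ is fully faithful. Every $Z\in\Phi(\C)$ is a retract of $\Phi(\omega)\Phi(\iota)Z$, which is in the image, and $\C$ is idempotent complete.
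\end{proof}

\begin{lemma}\label{lemma:transitive}
Split embeddings are closed under composition and base change. The relation $\preceq$ is transitive, and so is its $k$-linear version.
\end{lemma}

\begin{proof}
Splittings can be composed and base changed. Suppose $\C\to\D_1$ and $\C'\to\D_2$ are split embeddings, and $\C'\to\D_1$ and $\C''\to\D_2$ are localizations. Then $\D_1\otimes_{\C'}\D_2$ receives a split embedding from $\C$ and is a localization of $\C''$.
\end{proof}

Given a splitting $\omega:\D\to\C$, define
\[
\cN_\omega=\{Z\in\D \mid \omega(Y\otimes Z)=0\text{ for all }Y\in\D\}.
\]
It is enough to let $Y$ run through a set of generators. Thus $\cN_\omega$ is a presentable localizing ideal. By the universal property of the quotient, $\omega$ factors $\C$-linearly through $\D/\cN_\omega$, so $\C\to\D/\cN_\omega$ is again a split embedding.

\begin{lemma}\label{lemma:counit}
Let $\omega$ be a splitting of $\C\to\D$, and let $F:\cS\to\D$ be a tensor functor with right adjoint $G$. Suppose the cofiber of the counit $FGZ\to Z$ lies in $\cN_\omega$ for every $Z$. Then $\cS\to\D/\cN_\omega$ is a localization, and so $\C\preceq\cS$.
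\end{lemma}

\begin{proof}
The right adjoint of $\cS\to\D/\cN_\omega$ is the restriction of $G$ to the local objects. Its counit is the localization of $FGZ\to Z$, which is an equivalence.
\end{proof}

We will verify the hypothesis of Lemma \ref{lemma:counit} by a small object argument, based on the next lemma.

\begin{lemma}\label{lemma:tower}
Let $(\D_\alpha)_{\alpha\le\lambda}$ be a chain of tensor functors, continuous at limit ordinals, with $\lambda$ a limit ordinal. Suppose each $\D_\beta\to\D_{\beta+1}$ has a splitting $(\omega'_\beta,\eta_\beta)$. Then $\D_0\to\D_\lambda$ has a splitting $\omega$ with the following property.

Let $X,Y\in\D_\alpha$ with $\alpha<\lambda$. Suppose that, for cofinally many $\beta<\lambda$, we are given a map $e_\beta:E_\beta\to X$ in $\D_{\beta+1}$ such that $X\otimes\eta_\beta:X\to\omega'_\beta(X)$ factors through $\omega'_\beta(e_\beta)$. Then every map from a compact object of $\D_0$ to $\omega(Y\otimes X)$ factors through $\omega(Y\otimes e_\beta)$ for some $\beta$.
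\end{lemma}

\begin{proof}
We construct $\D_0$-linear functors $\omega_\beta:\D_\beta\to\D_0$, together with compatible maps $\omega_\beta\to\omega_\gamma|_{\D_\beta}$ for $\beta\le\gamma$. Let $\omega_0$ be the identity. Let $\omega_{\beta+1}=\omega_\beta\omega'_\beta$, with transition map $\omega_\beta(-\otimes\eta_\beta)$.

Now let $\gamma$ be a limit ordinal. Restriction of linear functors preserves colimits. Hence the functors $\colim_{\alpha\le\beta<\gamma}\omega_\beta|_{\D_\alpha}$ are compatible as $\alpha$ varies. They define an object $\omega_\gamma$ of
\[
\lim_{\alpha<\gamma}\Fun_{\D_0}(\D_\alpha,\D_0)\simeq\Fun_{\D_0}(\D_\gamma,\D_0).
\]
Put $\omega=\omega_\lambda$. The chain $\omega_\beta(\one)$ starts at $\one$, is continuous, and has split monomorphisms as its successor maps. So $\one\to\omega(\one)$ is a split monomorphism.

A map from a compact object to $\omega(Y\otimes X)$ lifts to $\omega_\beta(Y\otimes X)$ for one of the given $\beta$. Since $\omega'_\beta$ is $\D_\beta$-linear, the transition map $\omega_\beta(Y\otimes X\otimes\eta_\beta)$ factors through
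\[
\omega_\beta(Y\otimes\omega'_\beta(e_\beta))\simeq\omega_{\beta+1}(Y\otimes e_\beta).
\]
Now apply the natural map $\omega_{\beta+1}\to\omega|_{\D_{\beta+1}}$.
\end{proof}

\section{Reduction to Commutative Ring Spectra}\label{sec:affine}

In this section we arrange that the unit is a generator. We do so by freely adjoining maps out of the unit.

\begin{lemma}\label{lemma:point}
Let $X$ be a compact object of a compactly generated tensor category $\C$. There are a compact functor $\C\to\C'$ to a compactly generated tensor category, a splitting $(\omega',\eta)$ of it, and a map $v:\one\to X$ in $\C'$, such that $X\otimes\eta$ factors through $\omega'(v)$.
\end{lemma}

\begin{proof}
Let $\FB\subset\FI$ be the categories of finite sets with bijections and with injections, symmetric monoidal under disjoint union. The free tensor category on an object is $\Fun(\FB^\op,\Sp)$, with Day convolution. By base change, we may assume that $\C$ is this category and that $X$ is represented by a one-element set. Put $\C'=\Fun(\FI^\op,\Sp)$, and let $v$ be induced by $\emptyset\to\{1\}$.

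Let $h_S$ be the presheaf of pointed sets on $\FB$ represented by $S$. Define a functor $w$ on $\FI$ by
\[
w(S)=h_S\vee h_{S\sqcup\{*\}}.
\]
Bijections act in the evident way. An injection $f:S\to S'$ that misses exactly one element $s$ is trivial on the first summand. It maps $h_{S\sqcup\{*\}}$ isomorphically to $h_{S'}$, by the bijection that extends $f$ and sends $*$ to $s$. Injections that miss two or more elements act trivially. This is a functor, because the composite of two maps of the second kind is trivial.

The isomorphisms $h_U\otimes w(S)\cong w(U\sqcup S)$ are natural, unital and associative. Wedges of representables form a full monoidal subcategory of presheaves of pointed spaces, and it has discrete mapping spaces. So there is no further coherence to check, and $w$ is a map of $\FB$-modules. After stabilizing and extending by colimits, we get a $\C$-linear functor $\omega':\C'\to\C$.

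We have $\omega'(\one)=\one\oplus X$, and we let $\eta$ be the inclusion of the first summand. The restriction of
\[
\omega'(v):\one\oplus X\to X\oplus X^{\otimes2}
\]
to the second summand is $X\otimes\eta$.
\end{proof}

\begin{proposition}\label{prop:affine}
For every tensor category $\C$ there is an $E_\infty$-ring $B$ with $\C\preceq\Mod_B$. If $\C$ is $k$-linear, then $B$ is a $k$-algebra and the relation holds $k$-linearly. If $\C$ is rational and countable, then $B$ can be taken to be rational with $\pi_*B$ countable.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:transitive}, we may replace $\C$ by a compactly generated tensor category of which it is a localization. In the last case we choose one with countably many compact objects and maps, and rationalize it.

We build a continuous chain starting at $\C$, in rounds indexed by the natural numbers. In each round, well-order the equivalence classes of compact objects present at the start of the round. Apply Lemma \ref{lemma:point} to them one after another, taking colimits at limit ordinals. Let $\D$ be the colimit of the whole chain, and let $\omega$ be the splitting from Lemma \ref{lemma:tower}. Every compact object of $\D$ comes from some stage, and is treated in every later round.

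We claim that $\map(\one,Z)=0$ implies $Z\in\cN_\omega$. Let $Y\in\D$ and $c\in\C$ be compact. A map $c\to\omega(Y\otimes Z)$ factors through $\omega(Y\otimes f)$ for some $f:X\to Z$ with $X$ compact. By Lemma \ref{lemma:tower}, it then factors through $\omega(Y\otimes fv)$ for some $v:\one\to X$. But $fv$ is null. So $\omega(Y\otimes Z)=0$, as claimed.

Let $B=\End(\one_\D)$. The unit is compact, so the tensor functor $F:\Mod_B\to\D$ is fully faithful. Its right adjoint $G=\map(\one,-)$ therefore vanishes on the cofiber of each counit. Lemma \ref{lemma:counit} gives $\C\preceq\Mod_B$. A tensor functor $D(k)\to\D$ factors through $F$, which gives the statement on linearity. In the countable case each round is countable, and hence so is $\pi_*B$.
\end{proof}

\section{General Embedding Result}\label{sec:general}

In this section we give a condition on a family of tensor categories under which their localizations receive split embeddings from all module categories.

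We say that a tensor functor $\pi^*$ has a \emph{linear right adjoint} if its right adjoint $\pi_*$ preserves colimits and the projection maps $X\otimes\pi_*Y\to\pi_*(\pi^*X\otimes Y)$ are equivalences. The adjunction is then an adjunction of module categories. So this condition, and the formation of the commutative algebra $\pi_*\one$, are preserved by base change.

\begin{defn}\label{defn:ample}
Let $\fB$ be a family of compactly generated tensor categories, equipped with a class of compact functors between them that is closed under transfinite composition. Call these functors \emph{extensions}. We say that $\fB$ \emph{realizes square-zero extensions} if, for every $\G\in\fB$ and every compact $M\in\G$, there are an extension $\G\to\G'$, a compact localization $\G'\to\cH$, and an integer $d$, such that the composite $\pi^*:\G\to\cH$ has a linear right adjoint and
\[
\pi_*\one\simeq\one\ltimes\Sigma^dM
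\]
as commutative algebras.
\end{defn}

The freedom to choose $d$ is essential. It will be very negative in Section \ref{sec:poly} and very positive in Section \ref{sec:integral}.

\begin{theorem}\label{thm:general}
Suppose $\fB$ realizes square-zero extensions and contains $D(k)$. For every $E_\infty$-$k$-algebra $B$ there is an extension $D(k)\to\G$ such that $\Mod_B\preceq\G$, $k$-linearly.
\end{theorem}

We first describe a single step of the construction.

\begin{lemma}\label{lemma:step}
Let $A$ be a commutative algebra in a tensor category $\cS$, and let $a:M\to A$ be a map in $\cS$. Suppose $\pi^*:\cS\to\cS'$ has a linear right adjoint with $\pi_*\one\simeq\one\ltimes\Sigma^d(\one\oplus M)$. Then there are a commutative $\pi^*A$-algebra $A'$, a map $t:\Sigma^d\one\to\one$ in $\cS'$, and a splitting $(\omega',\eta)$ of $\Mod_A(\cS)\to\Mod_{A'}(\cS')$, such that:
\begin{enumerate}
\item the map $t\otimes a:\Sigma^d\pi^*M\to A'$ factors through the unit $\one\to A'$ in $\cS'$;
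\item $\eta$ factors through $\omega'(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=\pi_*\one$ and $\widetilde A=A\ltimes\Sigma^dA$. The unit of $A$ and the map $a$ give a map $\one\oplus M\to A$, and hence a map of commutative algebras $U\to\widetilde A$. Using the counit $\pi^*U\to\one$, define
\[
A'=\pi^*\widetilde A\otimes_{\pi^*U}\one.
\]
Apply $\pi_*$ to the bar construction and use the projection formula. This shows that the algebra map $\widetilde A\to\pi_*A'\simeq\widetilde A\otimes_U\pi_*\one$ is an equivalence. Under this equivalence, $\pi_*$ takes the unit $\one\to A'$ to $U\to\widetilde A$.

Let $t$ be adjoint to the inclusion of the summand $\Sigma^d\one$ of $U$. Its image in $\widetilde A$ is the generator of the summand $\Sigma^dA$. So the adjoint of $t\otimes a$ is $\Sigma^da:\Sigma^dM\to\Sigma^dA\subset\widetilde A$. This factors through $U$ by construction, which proves (1).

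The right adjoint of $\Mod_A(\cS)\to\Mod_{A'}(\cS')$ is $\pi_*$ on underlying objects, so it preserves colimits. It satisfies the projection formula for free $A$-modules, and hence for all $A$-modules. Therefore $\omega'=\Sigma^{-d}\pi_*$ is $\Mod_A(\cS)$-linear, and
\[
\omega'(A')\simeq\Sigma^{-d}A\oplus A.
\]
Let $\eta$ be the inclusion of the second summand. The map $\omega'(t)$ is multiplication by $t$, from $\widetilde A$ to $\Sigma^{-d}\widetilde A$. Its restriction to $A\subset\widetilde A$ is $\eta$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We build a continuous chain of triples $(\G_\alpha,L_\alpha,A_\alpha)$. Here $\G_\alpha\in\fB$, the functor $L_\alpha:\G_\alpha\to\cS_\alpha$ is a compact localization, and $A_\alpha$ is a commutative algebra in $\cS_\alpha$. We start with $\G_0=\cS_0=D(k)$ and $A_0=B$.

A \emph{task} at stage $\alpha$ is a compact object $M\in\G_\alpha$ together with a map $a:L_\alpha M\to A_\alpha$. To perform it, apply Definition \ref{defn:ample} to $\one\oplus M$, obtaining $\G_\alpha\to\G_{\alpha+1}\to\cH$. Put
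\[
\cS_{\alpha+1}=\cS_\alpha\otimes_{\G_\alpha}\cH.
\]
Let $L_{\alpha+1}$ be the composite of the compact localizations $\G_{\alpha+1}\to\cH\to\cS_{\alpha+1}$. By base change, Lemma \ref{lemma:step} applies to $\cS_\alpha\to\cS_{\alpha+1}$ and $a$, and it provides $A_{\alpha+1}$.

As in Proposition \ref{prop:affine}, we proceed in rounds indexed by the natural numbers. In each round we perform all tasks, up to equivalence, that are present at its start. Let $(\G,\,L:\G\to\cS,\,A)$ be the colimit of the whole chain. By compactness, every task for this triple comes from some stage, and so is performed in every later round.

The categories $\Mod_{A_\alpha}(\cS_\alpha)$ form a continuous chain of compact functors from $\Mod_B$ to $\D=\Mod_A(\cS)$. Let $\omega:\D\to\Mod_B$ be the splitting given by Lemma \ref{lemma:tower}. Let $F:\cS\to\D$ be the free module functor, and let $Q\in\cS$ be the cofiber of $\one\to A$.

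We claim that $FQ\in\cN_\omega$. Let $Y\in\D$ be compact. The map $Y\to Y\otimes FA$ has cofiber $Y\otimes FQ$, and it has a retraction given by the multiplication of $A$. So it suffices to show that
\begin{equation}\label{eq:onto}
\pi_*\omega(Y)\to\pi_*\omega(Y\otimes FA)
\end{equation}
is surjective. Take $z$ in the target. Since $L$ is essentially surjective, $A$ is a filtered colimit of objects $LM$ with $M$ compact. So $z$ is in the image of $\omega(Y\otimes Fa)$ for some task $a:LM\to A$. Each time this task is performed, Lemma \ref{lemma:step} produces a map $t:\Sigma^d\one\to\one$. By part (2) of that lemma, the maps $t\otimes FLM$ satisfy the hypothesis of Lemma \ref{lemma:tower} with $X=FLM$. Hence $z$ is in the image of $\omega(Y\otimes F(t\otimes a))$ for one of these $t$. By part (1), $t\otimes a$ factors through the unit of $A$. So $z$ is in the image of \eqref{eq:onto}, and the claim follows.

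Let $G$ be the right adjoint of $F$. For a free module $Z=FX$, the counit $FGZ\to Z$ has a section whose cofiber is $FQ\otimes FX$. So the cofiber of this counit lies in $\cN_\omega$. The same holds for all $Z$, because $G$ preserves colimits and the free modules generate $\D$. By Lemma \ref{lemma:counit}, $\Mod_B\preceq\cS$, and $\cS$ is a localization of $\G$. Every functor in the construction is a functor under $D(k)$.
\end{proof}

\section{Polynomial Rings}\label{sec:poly}

In this section we prove Theorem \ref{main:poly}. We apply Theorem \ref{thm:general} to categories of cubical diagrams, and then we compare these with polynomial rings.

\subsection{Cubical diagrams}

For a finite poset $P$, write $D(\Q)^P$ for $\Fun(P,D(\Q))$ with the pointwise tensor product. Its compact objects are the diagrams of perfect complexes. Let $\cP=D(\Q)^{[1]}$, where $[1]=\{0<1\}$. For a rational tensor category $\E$ and a set $I$, let $\E^{\otimes I}$ be the coproduct of $I$ copies of $\E$ among rational tensor categories. Thus $\cP^{\otimes I}$ is the filtered colimit of the categories $D(\Q)^{[1]^{I_0}}$, over the finite subsets $I_0\subset I$.

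A \emph{$P$-complex} is a family $(K_p)_{p\in P}$ of pointed subcomplexes of a finite pointed simplicial complex, with $K_q\subset K_p$ whenever $p\le q$. Its rational cochains $C^*(K_\bullet)$ form a commutative algebra in $D(\Q)^P$.

\begin{lemma}\label{lemma:realize}
For every compact $M\in D(\Q)^P$ there are a $P$-complex $K$ and an integer $d$ such that $C^*(K_\bullet)\simeq\one\ltimes\Sigma^dM$ as commutative algebras.
\end{lemma}

\begin{proof}
We first realize $M$ additively. Let $N$ be its pointwise dual, a diagram on $P^\op$. Let $E_q$ be the diagram with value $\Q$ at each $p\le q$ and value $0$ elsewhere, so that $\map(E_q,N)=N(q)$. If $q$ is maximal in the support of $N$, then passing to the cofiber of $E_q\otimes N(q)\to N$ strictly decreases the downward closure of the support. By induction, $N$ is built from $0$ by attaching finitely many cells $\Sigma^jE_q$. After suspending $N$, we may assume that $n\le j\le 2n-2$ for every cell, for some $n\ge2$.

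We copy these attachments in $P$-complexes, starting from a point. Suppose the part built so far is $\widetilde C_*(K'_\bullet)$, with each $K'_p$ being $(n-1)$-connected. The next attaching map is a class in $\widetilde H_{j-1}(K'_q;\Q)$. Multiplying this class by a nonzero integer does not change the cofiber. So, by the rational Hurewicz theorem, we may assume it is represented by a simplicial map from a triangulated $S^{j-1}$ to $K'_q$. Attach the simplicial mapping cone of this map to $K'_p$ for each $p\le q$. This realizes the cell and preserves the connectivity. In the end we obtain a $P$-complex $K'$ for which $\widetilde C^*(K'_\bullet)$ is a shift of $M$.

Let $K$ be the suspension of $K'$. Over $\Q$, the algebra $C^*(S^1)$ is free on a class of degree $-1$, and so it is equivalent to $\Q\ltimes\Sigma^{-1}\Q$. Hence
\[
C^*(S^1\times X)\simeq C^*(X)\ltimes\Sigma^{-1}C^*(X),
\]
naturally in a finite pointed complex $X$. Cochains take pushouts to pullbacks. Collapsing $*\times X$ therefore gives $\Q\ltimes\Sigma^{-1}C^*(X)$, and then collapsing $S^1\times *$ gives a natural equivalence
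\[
C^*(S^1\wedge X)\simeq\Q\ltimes\Sigma^{-1}\widetilde C^*(X).
\]
Apply this to $X=K'_p$.
\end{proof}

\begin{proposition}\label{prop:cubes}
The categories $\cP^{\otimes I}$, with the extensions induced by inclusions of index sets, realize square-zero extensions.
\end{proposition}

\begin{proof}
A compact object $M$ of $\cP^{\otimes I}$ comes from a finite subset of $I$. So, by base change, we may assume $I$ is finite. Put $P=[1]^I$ and choose $K$ as in Lemma \ref{lemma:realize}. Let $V$ be its set of vertices, and regard each simplex as a nonempty subset of $V$. Consider the full subposet
\[
P'=\{(p,\sigma)\mid\sigma\text{ is a simplex of }K_p\}\subset P\times[1]^V.
\]
Restriction from $\cP^{\otimes(I\sqcup V)}$ to $\cH=D(\Q)^{P'}$ preserves compact objects. It is a localization, because right Kan extension along a full inclusion is fully faithful.

The projection $\pi:P'\to P$ is a cartesian fibration, with cartesian lifts $(p,\sigma)\to(q,\sigma)$. Right Kan extension along $\pi$ is therefore computed on the fibers:
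\[
(\pi_*N)(p)=\lim_{\sigma\in K_p}N(p,\sigma).
\]
These limits are finite, so $\pi_*$ preserves colimits and satisfies the projection formula. Finally,
\[
\pi_*\one\simeq C^*(K_\bullet)\simeq\one\ltimes\Sigma^dM.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main:poly}}

Let $\E$ be a rational tensor category and let $\Lambda$ be an idempotent algebra in $\E$, that is, a smashing localization of the unit. Write $\Gamma\to\one\to\Lambda\to\Sigma\Gamma$ for the associated cofiber sequence. We say $\Lambda$ is \emph{homologically nonsplit} if there is a colimit-preserving functor $h:\E\to D(\Q)$ for which $h(\Lambda)\to h(\Sigma\Gamma)$ is nonzero.

\begin{lemma}\label{lemma:arrow}
If $\E$ has a homologically nonsplit idempotent algebra, then there is a split embedding $\cP\to\E$.
\end{lemma}

\begin{proof}
Identify $\cP\otimes\E$ with the category of arrows $N=(N_0\to N_1)$ in $\E$. Let $W$ be the arrow $\Lambda\to\Sigma\Gamma$. Define a $\cP$-linear functor $\omega:\cP\otimes\E\to\cP$ by applying $h$ pointwise to $N\otimes W$. Then $\omega(\one)$ is a nonzero map in $D(\Q)$, so it has a shift of the identity map of $\Q$ as a retract. After shifting $h$, the functor $\omega$ is a splitting of $\cP\to\cP\otimes\E$. It vanishes on the ideal
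\[
\cN=\{N\mid N_0\otimes\Lambda=0\text{ and }N_1\otimes\Gamma=0\}.
\]
So $\cP\to(\cP\otimes\E)/\cN$ is a split embedding. It remains to show that the constant arrow functor $\E\to(\cP\otimes\E)/\cN$ is an equivalence.

Define
\[
qN=(N_0\otimes\Lambda)\times_{N_1\otimes\Lambda}N_1.
\]
The functor $q$ preserves colimits, vanishes on $\cN$, and takes the constant arrow on $X$ to $X$. There are natural maps of arrows
\[
(N_0\to N_1)\longrightarrow(qN\to N_1)\longleftarrow(qN\to qN).
\]
The map $N_0\to qN$ is an equivalence after tensoring with $\Lambda$, and $qN\to N_1$ is an equivalence after tensoring with $\Gamma$. So both maps of arrows have cofiber in $\cN$, and $q$ is the desired inverse.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\E$ be a rational tensor category with a homologically nonsplit idempotent algebra. For every rational tensor category $\C$ there is a set $I$ with $\C\preceq\E^{\otimes I}$. If $\C$ is countable, one can take $I=\mathbb N$.
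\end{theorem}

\begin{proof}
Proposition \ref{prop:affine} gives $\C\preceq\Mod_B$ for a $\Q$-algebra $B$. Since $\cP^{\otimes\emptyset}=D(\Q)$, Theorem \ref{thm:general} and Proposition \ref{prop:cubes} give $\Mod_B\preceq\cP^{\otimes I}$ for some $I$. The functor $\cP^{\otimes I}\to\E^{\otimes I}$ is a transfinite composite of base changes of $\cP\to\E$. So it is a split embedding, by Lemmas \ref{lemma:transitive}, \ref{lemma:tower} and \ref{lemma:arrow}. By transitivity, $\C\preceq\E^{\otimes I}$.

If $\C$ is countable, then so is $\pi_*B$. In the proof of Theorem \ref{thm:general}, induction then shows that each $\G_\alpha$ and $\cS_\alpha$ has countably many compact objects and maps between them, and that there are countably many maps from compact objects to $A_\alpha$, up to equivalence. So each round has countably many tasks. Each task adds a nonempty finite set $V$ to $I$. Hence $I$ is countably infinite.
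\end{proof}

\begin{proof}[Proof of Theorem \ref{main:poly}]
Take $\E=D(\Q[x])$ and $\Lambda=\Q[x^{\pm1}]$, and let $h$ be the forgetful functor. The map $\Q[x^{\pm1}]\to\Q[x^{\pm1}]/\Q[x]$ is nonzero, and $\E^{\otimes I}\simeq D(\Q[x_i:i\in I])$.
\end{proof}

\begin{example}
Let $\E=\Sh([0,1];D(\Q))$ and let $\Lambda$ be the skyscraper sheaf at $0$. Let $h$ be compactly supported cohomology on $[0,1)$. Then $h(\one)=0$ and $h(\Lambda)=\Q$, so $\Lambda$ is homologically nonsplit. The functor from frames to tensor categories given by taking sheaves is a left adjoint \cite{aoki}. So $\E^{\otimes\mathbb N}$ is the category of sheaves, not necessarily hypercomplete, on the Hilbert cube. Every countable rational tensor category has a split embedding into one of its localizations.
\end{example}

\begin{remark}
One cannot ask for a fully faithful functor in Theorem \ref{main:poly}. A localization of $D(R)$ is generated by its unit, so any fully faithful tensor functor into it is an equivalence. This already excludes the derived category of rational representations of a nontrivial finite group.
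\end{remark}

\section{Arbitrary Ground Rings}\label{sec:integral}

Lemma \ref{lemma:realize} fails over $\F_p$, because the Steenrod operation $P^0$ is the identity on the cohomology of a space. In this section we replace cochains by singular rings, and then we show that some such replacement is necessary.

\subsection{Proof of Theorem \ref{main:ring}}

Let $W_m=\Z[z_1^{1/2^\infty},\dots,z_m^{1/2^\infty}]$, augmented to $\Z$ by sending all the roots to zero. The augmentation ideal of $W_1$ is flat and equal to its square. So $\Z$ is an idempotent algebra over $W_1$, and hence over $W_m$. Such ideals underlie Keller's example \cite{keller}, and the idempotent algebras they produce can have higher homotopy groups \cite{HS}.

\begin{lemma}\label{lemma:discrete}
Let $R$ be a commutative ring, and let $M\in D(R)$ have homology concentrated in degrees $0,\dots,m$. There is an ordinary $R\otimes W_m$-module $N$ with $N\otimes_{W_m}\Z\simeq M$ in $D(R)$.
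\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Represent $M$ by a complex of modules $M_m\to\dots\to M_0$, with differential $\partial$. Put $W=W_1$ and $K=W[z_1^{-1}]$, both of which are free over $\Z$. Let $M'$ be the complex of $R\otimes W$-modules
\[
M_m\otimes W\xrightarrow{\ (\partial,\,\mathrm{incl})\ }(M_{m-1}\otimes W)\oplus(M_m\otimes K)\xrightarrow{\ (\partial,\,0)\ }M_{m-2}\otimes W\to\cdots.
\]
The first differential is injective, so $M'$ has homology in degrees $0,\dots,m-1$. The projection $M'\to M\otimes W$ is surjective, and $z_1$ acts invertibly on its kernel. Hence $M'\otimes_W\Z\simeq M$. Now apply the inductive hypothesis to $M'$ and the ring $R\otimes W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:ring}]
Let $\fB$ consist of the categories $D(R)$ for ordinary commutative $k$-algebras $R$, with extensions given by maps of $k$-algebras. By Proposition \ref{prop:affine}, Theorem \ref{thm:general} and transitivity, it suffices to show that $\fB$ realizes square-zero extensions.

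Let $M\in D(R)$ be perfect. Choose $d$ and $m$ such that $\Sigma^dM$ has homology in degrees $0,\dots,m$, and let $N$ be given by Lemma \ref{lemma:discrete} applied to $\Sigma^dM$. Then $R'=(R\otimes W_m)\ltimes N$ is an ordinary commutative $R$-algebra, and
\[
R'\otimes_{W_m}\Z\simeq R\ltimes\Sigma^dM
\]
as $E_\infty$-$R$-algebras. This algebra is idempotent over $R'$, so $D(R')\to\cH=\Mod_{R\ltimes\Sigma^dM}$ is a compact localization. The right adjoint of $D(R)\to\cH$ is restriction of scalars. It is linear, and it takes the unit to $R\ltimes\Sigma^dM$.
\end{proof}

\subsection{Proof of Theorem \ref{main:sharp}}

The obstruction is that localizations of polynomial rings lift to characteristic zero.

\begin{lemma}\label{lemma:lift}
Let $R=\F_p[x_i:i\in I]$, and let $\Lambda$ be the endomorphism algebra of the unit in a localization of $D(R)$. Then $\Lambda\simeq\widetilde\Lambda\otimes_\Z\F_p$ as an $E_\infty$-$\F_p$-algebra, for some $E_\infty$-$\Z$-algebra $\widetilde\Lambda$.
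\end{lemma}

\begin{proof}
Let $\cN$ be the kernel of the localization, and put $\widetilde R=\Z[x_i:i\in I]$. Let $\widetilde\cN\subset D(\widetilde R)$ be the preimage of $\cN$ under base change. Let $\widetilde\Lambda$ be the localization of $\widetilde R$ away from $\widetilde\cN$. The map $R\to\widetilde\Lambda\otimes_{\widetilde R}R$ has cofiber in $\cN$, so it suffices to show that its target is local.

Let $N\in\cN$. Then $N\otimes_{\widetilde R}R$ is an extension of $N$ by $\Sigma N$, so the restriction of $N$ to $\widetilde R$ lies in $\widetilde\cN$. Since $R=\widetilde R/p$, we obtain
\[
\map_R(N,\widetilde\Lambda\otimes_{\widetilde R}R)\simeq\map_{\widetilde R}(N,\Sigma\widetilde\Lambda)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sharp}]
We use Koblitz's ring from \cite[Section 3]{BO},
\[
B=\F_p[a_1,a_2,a_3,b_1,b_2,b_3]/(a_i^p,\ b_i^p,\ a_1b_1+a_2b_2+a_3b_3).
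\]
It is known to have no flat lift to $\Z/p^2$, and we recall the argument below. By Proposition \ref{prop:split}, a split embedding would give a map of $E_\infty$-$\F_p$-algebras $B\to\Lambda$ with a $B$-linear retraction $r$, where $\Lambda$ is as in Lemma \ref{lemma:lift}.

The square-zero extension $\Z/p^2\to\F_p$ is classified by a $\Z$-linear derivation $\delta:\F_p\to\Sigma\F_p$ \cite[Section 7.4.1]{HA}. Tensoring with $\widetilde\Lambda$ extends $\delta$ to a derivation $\Lambda\to\Sigma\Lambda$. Restrict this to $B$ and compose with $\Sigma r$. The result is a derivation $B\to\Sigma B$ extending $\delta$. It classifies an ordinary ring $\widetilde B$, which is a square-zero extension of $B$ by $B$. There is a map $\Z/p^2\to\widetilde B$ inducing the unit $\F_p\to B$ on kernels. So $p^2=0$ in $\widetilde B$, we have $\widetilde B/p\widetilde B=B$, and multiplication by $p$ induces an isomorphism $B\to p\widetilde B$.

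Lift the generators of $B$ to $\widetilde B$, and let $X_i$ be the product of the lifts of $a_i$ and $b_i$. The relations of $B$ imply that $X_i^p$ and $(X_1+X_2+X_3)^p$ are divisible by $p^2$, so they vanish. Define an integer polynomial $w$ by
\[
p\,w=(X_1+X_2+X_3)^p-X_1^p-X_2^p-X_3^p.
\]
Then $pw=0$ in $\widetilde B$, and so $w=0$ in $B$.

Grade $B$ by $\Z^3$, with $a_i$ in degree $e_i$ and $b_i$ in degree $-e_i$. The part of degree zero is $\F_p[X_1,X_2]/(X_1^p,X_2^p)$, with $X_3=-X_1-X_2$. After this substitution, the coefficient of $X_1X_2^{p-1}$ in $w$ is $\pm1$. Thus $w\ne0$ in $B$, a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Homology localizations}

For compactly generated $\C$, the localizations in our main theorems can be taken to be homological.

\begin{proposition}\label{prop:homological}
If $\C$ is compactly generated and $\C\preceq D(R)$, then there is a complex $T$ such that $\C$ has a split embedding into $L_TD(R)$.
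\end{proposition}

\begin{proof}
Let $L:D(R)\to\D$ be a localization, and let $\omega$ be a splitting of $\C\to\D$. For each compact $c\in\C$, the functor $\map(c,\omega L(-))$ from $D(R)$ to spectra preserves colimits. So it has the form $T_c\otimes_R-$. Let $T$ be the sum of the $T_c$. The $T$-acyclic complexes are exactly those killed by $\omega L$, and they include the kernel of $L$. Hence $L_TD(R)$ is a localization of $\D$ through which $\omega$ factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:algebras}]
Apply Theorem \ref{main:ring}, or Theorem \ref{main:poly} in the countable rational case, to $\C=\Mod_B$. Then apply Proposition \ref{prop:homological}. The endomorphism algebra of the unit of $L_TD(R)$ is $L_TR$, so the result follows from Proposition \ref{prop:split}(1).
\end{proof}

\subsection{Preservation of commutativity}

The map $B\to L_TR$ in Theorem \ref{main:algebras} is injective on homotopy groups and commutes with all power operations. So an identity between power operations holds in all homology localizations of ordinary commutative $k$-algebras only if it holds in all $E_\infty$-$k$-algebras. The following example is a counterpart of Hill's example that involves no group action on the ambient category.

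\begin{example}
Let $k=\F_p$, and let $B$ be the Tate construction $\F_p^{tC_p}$. Then $L_TR$ has a nonzero class $x$ of cohomological degree one with $P^0x=x$. In a strictly commutative dga, $P^0$ vanishes on such classes. So $L_TR$ is not equivalent, as an $E_\infty$-$\F_p$-algebra, to a strictly commutative dga.

The algebra $L_TR$ also has a unit $u\in\pi_2$. It therefore does not underlie a derived commutative ring in the sense of \cite{raksit}, the nonconnective version of a simplicial commutative ring. Indeed, the free derived ring on a class of degree two has a divided power algebra as its homotopy ring \cite[I.4.3.2]{illusie}, which would force $u^p=0$. Thus $L_T$ destroys both forms of strict commutativity, already on the unit object.
\end{example}

\subsection{The ring $\Q[x_1,x_2,\dots]$}

For the rest of the paper, $R=\Q[x_1,x_2,\dots]$. Theorem \ref{main:poly} and Proposition \ref{prop:split}(2) show that the classification problem solved by Neeman in finitely many variables becomes universal in countably many.

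\begin{corollary}
The partially ordered class of localizing ideals of any countable rational tensor category embeds in that of the localizing subcategories of $D(R)$.
\end{corollary}

\begin{example}
Take $B=\Q[u^{\pm1}]$ with $|u|=2$. We obtain a nonzero complex $T$ such that $\Sigma^2$ is equivalent to the identity functor on $L_TD(R)$. If $T\otimes\kappa\neq0$ for a residue field $\kappa$ of $R$, then $\kappa$ is $T$-local and receives a ring map from $L_TR$. This is impossible, since $L_TR$ has a unit of degree two. So $T$ annihilates every residue field. In particular the residue fields do not generate $D(R)$, which recovers the example of \cite{BGS} over $\Q$.
\end{example}

\begin{example}
Let $s\in\Q$, and let $\C$ be the category of $\Q$-linear presheaves of complexes on Deligne's category $\operatorname{Rep}(GL_s)$ \cite{deligne}. It is countable and compactly generated. Hence some nonzero homology localization of $D(R)$ contains a dualizable object of Euler characteristic $s$. By contrast, every dualizable object of $D(R)$ has integral Euler characteristic.
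\end{example}

\end{document}
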